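\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of a Bound Below 2.8 for Tuza's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, write $\nu(G)$ for the largest number of edge-disjoint triangles and $\tau(G)$ for the least number of edges whose deletion destroys all triangles. Toward Tuza's conjectured inequality $\tau\le2\nu$, Wang proved $\tau\le(165/59)\,\nu$. We give a short, self-contained proof of this bound, with $165/59\approx2.797$ lowered to $25/9\approx2.778$. It consists of one exchange lemma, applied twice, and the fact that deleting at most half the edges makes a graph bipartite. The simplification comes from recoloring some of the edges that the proofs of Haxell and Wang delete.
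\end{abstract}

\section{Introduction}

Call a set of triangles of a graph $G$ a \emph{packing} if no two of them share an edge, and call a set of edges a \emph{transversal} if it contains an edge of each triangle. The largest size of a packing is $\nu(G)$, and the smallest size of a transversal is $\tau(G)$. No triangle survives the deletion of the edges of a largest packing, so $\tau(G)\le3\nu(G)$. A conjecture of Tuza~\cite{Tuza} says that $3$ can be replaced by $2$, the ratio attained by $K_4$.

The first constant below $3$ was Haxell's $66/23\approx2.870$~\cite{Haxell}. In 2026, Yi~\cite{Yi} and Wang~\cite{Wang} refined her argument by studying triangles with one red and two blue edges, and reached $(162+4\sqrt3)/59\approx2.863$ and $165/59\approx2.797$, respectively. Nguyen Minh Vuong~\cite{Vuong} has since obtained $8/3$ by a much longer argument involving five transversals. Our aim is a short proof of Wang's theorem. We prove it in the following form, whose constant is smaller than Wang's but larger than Vuong's.

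\begin{theorem}\label{thm:main}
If $G$ is a finite simple graph, then
\[
 \tau(G)\le\frac{25}{9}\,\nu(G)\le\frac{165}{59}\,\nu(G).
\]
\end{theorem}

The main tool concerns a packing $P$ of maximum weight and its \emph{substitutes}, the triangles that use just one edge of $P$ and can replace a member of $P$ without loss of weight. \Cref{lem:exchange} says that if $\tau$ is close to $3|P|$, then few edges suffice to meet all substitutes. Its proof combines Haxell's way of covering two triangles with a common edge~\cite[Lemma~1]{Haxell} with Wang's exchange~\cite[Lemmas~2.1 and~2.2]{Wang}. We state it with weights so that it serves at both stages of the proof. With weights $1$ and $4$, it yields $11\tau\le27\nu+\beta$ for a red-blue graph with $\beta$ blue edges and at most one red edge per triangle (\Cref{lem:blue}). The two transversals used there are versions of those in \cite[Lemmas~2 and~4]{Haxell}, with savings taken from \cite{Wang}.

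With unit weights, the same tool reduces an arbitrary graph to such a colored graph, and this is where we depart from Haxell and Wang. Color the edges of a largest packing blue and the others red. The triangles with only one blue edge must be eliminated, and both authors do so by deleting a packing of them. We delete only part of that packing and recolor the rest blue, which is cheap because $\beta$ has a small coefficient. (Vuong also charges these edges at a reduced rate, but then treats the triangles through them by a separate matching argument~\cite[Section~3]{Vuong}.) The gain makes the finer parts of Wang's proof unnecessary: the refined colored bound, the extra packing that supplies three-page books, and the analysis of books under a random bipartition. The two lemmas are proved in \Cref{sec:lemmas} and the theorem in \Cref{sec:all}. No earlier result is assumed.

\section{Weighted and Colored Triangles}\label{sec:lemmas}

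All graphs are finite and simple. We regard triangles as sets of edges, so the words \emph{meet}, \emph{avoid} and \emph{disjoint} always refer to edges. The set of edges used by a packing $P$ is denoted by $E(P)$.

Suppose that every triangle of $G$ has a positive weight, and let $P$ be a \emph{heaviest} packing, that is, one of maximum total weight. Every triangle meets $E(P)$, or it could be added to $P$. A \emph{substitute} is a triangle that has exactly one edge in $E(P)$ and weighs at least as much as the member of $P$ containing that edge. We call the edge its \emph{spine} and the member of $P$ its \emph{parent}.

\begin{lemma}\label{lem:exchange}
For every heaviest packing $P$ in $G$, there are a packing $D$ of substitutes and a set $X$ of edges outside $E(P)$ such that every substitute meets $X\cup E(D)$ and
\begin{equation}\label{eq:exchange}
 \tfrac12|X|+2|D|\le3|P|-\tau(G).
\end{equation}
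\end{lemma}

\begin{proof}
Take an inclusion-maximal packing $Q$ of substitutes, and put $U=E(P)\cup E(Q)$. Let $D$ consist of the members of $Q$ whose spine lies in a substitute with no other edge in $U$. Let $X$ consist of the non-spine edges of the members of $Q\setminus D$, so that $|X|=2|Q\setminus D|$. Every substitute meets a member of $Q$. If one of its non-spine edges lies in $E(Q)$, that edge belongs to $X\cup E(D)$. Otherwise its spine is its only edge in $U$, and the member of $Q$ that it meets belongs to $D$. In both cases it meets $X\cup E(D)$.

Distinct members of $Q$ have distinct parents, since replacing a common parent by two of them would increase the weight of $P$. Group each member of $Q$ with its parent, and leave each remaining member of $P$ in a group by itself. Call these $|P|$ groups \emph{books} and their triangles \emph{pages}. Different books share no edge, and any choice of one page from each book is a packing at least as heavy as $P$.

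Form a set $C$ as follows. From a one-page book take all three edges. From a book $\{uvx,uvy\}$ with $uvy\in Q$ take the spine $uv$, and take $xy$ as well if it is an edge and $uvy\notin D$. Then
\[
 |C|\le3(|P|-|Q|)+|Q|+|Q\setminus D|=3|P|-\tfrac12|X|-2|D|,
\]
so it suffices to show that $C$ is a transversal.

Suppose that a triangle $T$ avoids $C$. It meets every page of some book, since otherwise we could choose a page avoiding $T$ from each book and add $T$, obtaining a packing heavier than $P$. As $T$ avoids $C$, any such book has two pages and contains two edges of $T$. Hence there is exactly one such book, say $\{uvx,uvy\}$ with $uvy\in Q$. Now $T$ contains one of $ux,vx$ and one of $uy,vy$, so it is $uxy$ or $vxy$. Since $xy\notin C$, we have $uvy\in D$, and there is a substitute $uvz$ with $uz,vz\notin U$. In particular $z\notin\{x,y\}$, so $uvz$ avoids $T$. Take $T$, $uvz$, and a page avoiding $T$ from each of the other books. This packing is heavier than $P$, a contradiction.
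\end{proof}

\begin{lemma}\label{lem:blue}
Suppose that each edge of a graph $H$ is red or blue, that $\beta$ edges are blue, and that no triangle has more than one red edge. Then
\[
 11\tau(H)\le27\nu(H)+\beta.
\]
\end{lemma}

\begin{proof}
Call a triangle \emph{mixed} if it has a red edge. Give weight $4$ to the mixed triangles and weight $1$ to the others. Let $P$ be a heaviest packing, and let $b$ be the number of its mixed members. Every mixed triangle meets a mixed member of $P$, since otherwise it could replace the members that it meets, whose total weight is at most $3$.

For a first transversal, delete the $2b$ blue edges of the mixed members of $P$. A mixed triangle that survives has its red edge in $E(P)$. Thus all surviving triangles lie in the subgraph formed by the other $\beta-2b$ blue edges and the $b$ red edges of $E(P)$. A random bipartition of the vertices separates the ends of each edge with probability $\frac12$, so this subgraph can be made bipartite by deleting at most half of its edges. Therefore $\tau(H)\le2b+\frac12(\beta-b)$, or
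\begin{equation}\label{eq:cut}
 2\tau(H)\le\beta+3b.
\end{equation}

For a second transversal, start with the $3|P|-b$ blue edges of $E(P)$. A triangle avoiding them meets $E(P)$ in exactly one edge, which is red. It has weight $4$, so it is a substitute. Adding the set $X\cup E(D)$ given by \Cref{lem:exchange} therefore completes a transversal, and by \eqref{eq:exchange},
\[
 \tau(H)\le3|P|-b+|X|+3|D|\le3|P|-b+2\bigl(3|P|-\tau(H)\bigr).
\]
As $|P|\le\nu(H)$, it follows that
\begin{equation}\label{eq:drop}
 3\tau(H)\le9\nu(H)-b.
\end{equation}
Adding three times \eqref{eq:drop} to \eqref{eq:cut} proves the lemma.
\end{proof}

\section{The Bound for All Graphs}\label{sec:all}

\begin{proof}[Proof of \Cref{thm:main}]
Give every triangle of $G$ weight $1$, and let $P$ be a packing of size $n=\nu(G)$. The substitutes are now all the triangles with exactly one edge in $E(P)$. Take $D$ and $X$ from \Cref{lem:exchange}, and obtain $H$ from $G$ by deleting $E(D)$. Any packing in $H$ extends by $D$ to a packing in $G$, and any transversal of $H$ extends by $E(D)$ to a transversal of $G$. Hence
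\[
 \nu(H)\le n-|D|\qquad\text{and}\qquad\tau(G)\le3|D|+\tau(H).
\]

Color an edge of $H$ blue if it lies in $E(P)\cup X$, and red otherwise. The spines of the members of $D$ have been deleted, so at most $3n-|D|+|X|$ edges are blue. Each triangle of $H$ has an edge in $E(P)$. If it has only one, it is a substitute avoiding $E(D)$, and so it has a second blue edge in $X$. Thus \Cref{lem:blue} applies to $H$, and together with \eqref{eq:exchange} it gives
\begin{align*}
 11\tau(G)&\le33|D|+27\bigl(n-|D|\bigr)+3n-|D|+|X|\\
 &=30n+|X|+5|D|\\
 &\le30n+\tfrac52\bigl(3n-\tau(G)\bigr).
\end{align*}
This rearranges to $9\tau(G)\le25n$. Finally, $25/9<165/59$ because $25\cdot59=1475<1485=9\cdot165$.
\end{proof}

\begin{remark}
The proofs remain valid if ``triangle'' means a member of a prescribed family of triangles of $G$, because every triangle inserted in an exchange is already known to belong to the family. So if a $3$-uniform hypergraph has at most $n$ triples that pairwise share at most one vertex, then there is a set of at most $25n/9$ pairs such that every triple contains one of them. Aharoni and Zerbib~\cite{AZ} conjectured this statement with the constant $2$, and observed that Haxell's $66/23$ holds for it.
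\end{remark}

\end{document}
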